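# Transient Uncoupling Makes Synchronization Arbitrarily Fast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic oscillators that fail to synchronize under permanent coupling may synchronize if the coupling acts only in part of their state space. Here we determine how fast this synchronization can be. For $d$-dimensional units coupled through one variable, with strength $\alpha$ and during at most a fraction $f$ of the time, we prove that the infimum of the transverse Lyapunov exponent over all coupling regions is exactly $(D-\alpha f)/d$, where $D$ is the mean divergence of the flow. We also construct one fixed region for which the exponent tends to $-\infty$ as $\alpha$ grows. Both results require only a sign condition along one orbit segment. We prove this condition for the standard Rössler system at all large $\alpha$, without approximating its dynamics.

---

Stronger coupling does not always favor synchrony. Many chaotic oscillators synchronize only in a bounded interval of coupling strengths [1]. Schröder, Mannattil, Dutta, Chakraborty and Timme found numerically that the upper bound disappears if the coupling is confined to a suitable region of state space, and they suggested optimizing this region [2]. Their scheme, transient uncoupling, has since been extended to noisy units and to networks [3,4]. Criteria based on local eigenvalues have been proposed for choosing the region [5], but they do not carry over reliably between systems [6]. For the related case of time-periodic switching [7], a recent Floquet theory explains the stabilization of Rössler oscillators by reducing the error dynamics to a planar system with constant coefficients [8]. To our knowledge, the infinite synchronization range has not been proved for the full Rössler flow, and the best achievable exponent has not been determined.

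In this Letter we do both. For $x$-coupled Rössler oscillators with the parameters of Ref. [2], one fixed coupling region gives
$$\lambda^\perp_{\max}\le K-\nu\ln\alpha,\qquad \nu>0 .$$
Synchronization thus persists for all large $\alpha$, and its rate diverges. If the region is adapted to $\alpha$, then for every $\alpha$ above a threshold
$$\inf\lambda^\perp_{\max}=\tfrac13\left(a-c+\langle x\rangle-\alpha\right).$$
We first derive both statements for general flows and then verify their hypothesis for the Rössler system.

**A limit on the speed of synchronization.** Consider a driving and a driven unit in $\mathbb R^d$, $d\ge2$,
$$\dot{\mathbf x}_1=\mathbf F(\mathbf x_1),\qquad \dot{\mathbf x}_2=\mathbf F(\mathbf x_2)+\alpha\,\chi_A(\mathbf x_2)\,C\,(\mathbf x_1-\mathbf x_2). \tag{1}$$
Here $\mathbf F$ is smooth, $C=\mathrm{diag}(1,0,\dots,0)$, and $\chi_A$ is the indicator function of the coupling region $A$. The driver follows the flow $\varphi_t$ on a compact invariant set $\Lambda$. Its statistics are given by an ergodic invariant probability measure $\mu$, which we assume throughout is *not concentrated on an equilibrium or a periodic orbit*. Almost every orbit is then nonperiodic, and in synchrony the coupling is active for a fraction $\mu(A)$ of the time. We call a Borel set $A$ *admissible* if $\mu(\partial A)=0$.

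Along the orbit of a point $p$, the linearized difference between the units obeys
$$\dot\delta=\left[J(\varphi_tp)-\alpha\chi_A(\varphi_tp)\,C\right]\delta, \tag{2}$$
where $J$ is the Jacobian of $\mathbf F$. The coupling term never increases $|\delta|$, so errors grow at most at the rate $L=\max_\Lambda\|J\|$. Let $M_A(t,p)$ be the propagator of Eq. (2). By the subadditive ergodic theorem, the maximum transverse Lyapunov exponent is, for almost every $p$,
$$\lambda(\alpha,A)=\lim_{t\to\infty}\frac{\ln\|M_A(t,p)\|}{t}=\inf_{t>0}\frac1t\int\ln\|M_A(t,\cdot)\|\,d\mu. \tag{3}$$
Since $\|M\|^d\ge\det M$, Liouville's formula gives
$$\lambda(\alpha,A)\ \ge\ \frac{D-\alpha\mu(A)}{d},\qquad D=\int\operatorname{tr}J\,d\mu. \tag{4}$$
Strong permanent coupling is far from this limit, because it spends its contraction on a single direction. To approach the limit, uncoupling must share that contraction equally among all $d$ directions.

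**Reversing errors by uncoupling.** We first prescribe the coupling in time and convert to regions later. A *schedule* of length $T$ consists of $n\ge1$ on-intervals $[t_1,t_2],\dots,[t_{2n-1},t_{2n}]$ with
$$0\le t_1<t_2\le t_3<\dots<t_{2n}\le T .$$
Let $M_\alpha$ be the propagator over $[0,T]$, starting at $p$, when the coupling is active on these intervals. To include infinite coupling, put $Q=I-C$ and let $\Psi$ be the propagator of the conditional dynamics $\dot\delta=QJQ\,\delta$. We define $M_\infty$ by replacing the propagator of each on-interval with $\Psi Q$.

**Definition.** A point $p\in\Lambda$ is *reversing at strength* $\alpha\in(0,\infty]$ if there is a time $T_0$ with the following property. For each $k=1,\dots,d-1$ and all $d\times k$ matrices $V,W$ of rank $k$, some schedule of length $T_0$ starting at $p$ gives
$$\det\left(W^{\mathsf T}M_\alpha V\right)<0. \tag{5}$$

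For $k=1$, this says that the timing of the coupling can give either sign to any component of any error. For larger $k$, it says the same about oriented $k$-dimensional volumes.

**Lemma 1.**

(a) For complex $\alpha$ with $\operatorname{Re}\alpha\ge1$, we have $\|M_\alpha-M_\infty\|\le K/\operatorname{Re}\alpha$. For a given flow, $K$ depends only on $T$ and on a lower bound for the lengths of the on-intervals.

(b) If $p$ is reversing at strength $\infty$, there is an $\alpha_0$ such that all points of $\Lambda$ near $p$ are reversing at every strength $\alpha\ge\alpha_0$.

(c) If $p$ is reversing at strength $\alpha\le\infty$, it has a neighborhood $O$ in $\Lambda$ with the following property. For every starting point in $O$ and all $V,W$ as above, some schedule of length $T_0$ gives
$$\det\left(W^{\mathsf T}M_\alpha V\right)=0. \tag{6}$$

*Proof.* (a) Start an on-interval with $|\delta|=1$. Then $|\delta|\le e^{LT}$ and $\dot\delta_1=-\alpha\delta_1+O(1)$, so
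$$|\delta_1(t)|\le e^{-t\operatorname{Re}\alpha}+O(1/\operatorname{Re}\alpha).$$
Both the final value and the integral of $|\delta_1|$ are therefore $O(1/\operatorname{Re}\alpha)$. The remaining components obey the conditional dynamics with a forcing of size $O(|\delta_1|)$. This proves the estimate for one interval, and the number of intervals is bounded.

(b) It suffices to consider $V,W$ with orthonormal columns, and these form a compact set. Since the inequality (5) is strict, finitely many schedules serve all such pairs with a uniform margin. The margin survives small changes of $p$. By (a), it also survives the passage from $\infty$ to large $\alpha$.

(c) By the same argument, (5) holds near $p$. Changing the sign of one column of $W$ shows that the determinant also takes positive values. Splitting an on-interval does not change $M_\alpha$, so we may give the two schedules the same $n$. Now interpolate their switching times linearly. The determinant varies continuously and must vanish. ∎

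Some hypothesis of this kind is needed. If all off-diagonal entries of $J$ are nonnegative, every propagator is a nonnegative matrix and (5) fails. Comparison with the conditional dynamics then bounds $\lambda(\alpha,A)$ from below by the largest conditional exponent, for all $A$ and $\alpha$.

**One region synchronizes at unbounded rates.** An arbitrarily small change of any admissible region suffices to make the rate diverge.

**Theorem 1.** Suppose some point in the support of $\mu$ is reversing at strength $\infty$. For every admissible $A_0$ and every $\varepsilon>0$, there are an admissible $A$ with $\mu(A\triangle A_0)<\varepsilon$ and constants $K$ and $\nu>0$ such that
$$\lambda(\alpha,A)\le K-\nu\ln\alpha\qquad\text{for all }\alpha\ge1. \tag{7}$$

For $A_0=\mathbb R^d$ the units are almost never uncoupled, and for $A_0=\emptyset$ they are almost never coupled. The proof uses schedules that erase every error in the limit $\alpha\to\infty$. This is the dead-beat principle, known for maps and for impulsively coupled linear networks [9].

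*Proof.* Take $O$ from Lemma 1(c). Since $\mu(O)>0$, almost every point visits $O$ at arbitrarily late times. We claim that each such point has a schedule with $M_\infty=0$.

Every schedule has $\operatorname{rank}M_\infty\le d-1$. Suppose rank at most $k\ge1$ can be reached from each such point. Run a schedule that does so and wait, uncoupled, until the orbit is in $O$. Call the resulting propagator $M_1$. Leave a time $T_0$ free for a schedule with propagator $S$, and follow it by another schedule whose propagator $M_2$ has rank at most $k$.

If $M_1$ or $M_2$ has rank below $k$, so does $M_2SM_1$. Otherwise write $M_1=VX$ and $M_2=YW^{\mathsf T}$ with $d\times k$ matrices $V,W$ of rank $k$. Then
$$M_2SM_1=Y\,(W^{\mathsf T}SV)\,X ,$$
and Eq. (6) makes the rank smaller than $k$. The claim follows by induction.

We now turn these schedules into a region. Let $\Theta$ be the compact convex set of schedules of length $T$ with $n$ on-intervals, each of length at least $1/m$. For suitable integers $T,n,m$, the compact set $G$ of points that have an erasing schedule in $\Theta$ has positive measure. Choose a nonperiodic point in the support of $\mu|_G$, and a small disc $\Sigma$ through it transverse to the flow.

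If the disc is small enough, $(p,t)\mapsto\varphi_tp$ embeds $\Sigma\times[-1,T+1]$ as a tube of measure less than $\varepsilon$. By invariance, $\mu=\beta\times dt$ in this tube for some measure $\beta$ on $\Sigma$. We choose the radius so that the rim of $\Sigma$ has $\beta$-measure zero. By Fubini's theorem, after moving $\Sigma$ along the flow by less than one time unit we have $\beta(G\cap\Sigma)>0$.

Assign to each point of $G\cap\Sigma$ its lexicographically first erasing schedule in $\Theta$. This assignment is measurable. By Lusin's theorem it is continuous on a compact set $\Sigma_0$ with $\nu:=\beta(\Sigma_0)>0$. Since $\Theta$ is compact and convex, Tietze's theorem extends it from $\Sigma_0$ to a continuous map $\Sigma\to\Theta$.

Within $\Sigma\times[0,T]$, let $A$ consist of the on-intervals of these schedules. Elsewhere, let $A$ agree with $A_0$. The new boundaries lie in the boundary of the tube and in finitely many continuous graphs over $\Sigma$, so $A$ is admissible.

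A typical orbit enters the tube through $\Sigma_0$ with frequency $\nu$. By Lemma 1(a), each such passage multiplies the error by at most $K_1/\alpha$, with $K_1$ fixed. At all other times the error grows at most at the rate $L$. Hence $\lambda\le L+\nu\ln(K_1/\alpha)$. ∎

The same region works for networks,
$$\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)-\alpha\chi_A(\mathbf x_i)\sum_j\mathcal L_{ij}C\mathbf x_j ,$$
where $\mathcal L$ is the Laplacian of a graph with nonnegative weights and a directed spanning tree. The transverse exponents are those of Eq. (2) with $\alpha$ replaced by $\alpha\gamma$, where $\gamma$ runs over the nonzero eigenvalues of $\mathcal L$ [1]. These have positive real parts, and Lemma 1(a) covers complex strengths. Thus one region makes the transverse exponent of *every* such network tend to $-\infty$.

**Optimal uncoupling.** At a given finite coupling strength, the limit (4) is sharp.

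**Theorem 2.** Suppose some point in the support of $\mu$ is reversing at strength $\alpha<\infty$. Then for every $f\in(0,1]$,
$$\inf_{\mu(A)\le f}\lambda(\alpha,A)=\frac{D-\alpha f}{d}. \tag{8}$$
The infimum is unchanged if $A$ must be an admissible finite union of boxes.

Under this hypothesis, a negative exponent is therefore possible if and only if $\alpha f>D$. For dissipative motion, $D<0$, any positive coupling fraction suffices at fixed $\alpha$.

The proof sends the most expanded directions of one orbit segment into less expanded directions of a later one. This idea goes back to Mañé and was developed by Bochi and Viana, and by Bochi and Morris, for small perturbations of general matrix products [10]. The value "trace divided by dimension" also arises in stabilization by freely chosen noise [11]. Here the only available operation is switching one given rank-one term.

Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of a propagator $M$, and let $g_k(M)=\ln(\sigma_k/\sigma_{k+1})$. The $k$th exterior power of $M$ has norm $\|\wedge^kM\|=\sigma_1\cdots\sigma_k$. We measure the anisotropy of $M$ by
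$$U(M)=\sum_{k=1}^{d-1}\Big[\ln\|\wedge^kM\|-\frac kd\ln\det M\Big]=\frac12\sum_{k=1}^{d-1}k(d-k)\,g_k(M). \tag{9}$$
Each bracket is nonnegative and subadditive under matrix products. In particular,
$$\ln\|M\|\le\frac1d\ln\det M+U(M). \tag{10}$$
Any propagator over a time $t$ satisfies $U\le K_0t$, where $K_0$ depends only on $d$, $L$ and $\alpha$.

A *slot* is a time interval of length $\ell>T_0$. We call it *usable* if the driver visits $O$ during its first $\ell-T_0$ time units. In a usable slot we can achieve Eq. (6) for the propagator of the whole slot. To do so, we stay uncoupled before and after the schedule of Lemma 1(c) and absorb the two invertible factors into $V$ and $W$.

**Lemma 2.** Let $d$ consecutive time intervals be separated by usable slots, and let their propagators $B_1,\dots,B_d$ satisfy $U(B_i)\le\bar U$. Then the slot propagators $S_i$ can be chosen so that
$$U(B_dS_{d-1}\cdots S_1B_1)\le(d-d^{-3})\,\bar U+dK_0\ell+1. \tag{11}$$

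*Proof.* By Eq. (9), each $B_i$ has an index $k$ with $g_k(B_i)\ge U(B_i)/d^3$. There are only $d-1$ indices, so two propagators $B_i,B_j$ with $i<j$ share the same $k$. Fix all slots except $S_i$ arbitrarily, and let $X$ be the product of the factors between $S_i$ and $B_j$.

Let the columns of $V$ be the first $k$ left singular vectors of $B_i$, and those of $W_0$ the first $k$ right singular vectors of $B_j$. Using Eq. (6) with $W=X^{\mathsf T}W_0$, choose $S_i$ so that $\det(W_0^{\mathsf T}XS_iV)=0$.

The singular value decomposition gives
$$\wedge^kB_i=\|\wedge^kB_i\|\,(R_i+E_i),$$
where $R_i$ is the leading rank-one term, of norm one, and $\|E_i\|=e^{-g_k(B_i)}$. The same holds for $B_j$. Our choice of $S_i$ says exactly that $R_j\,[\wedge^k(XS_i)]\,R_i=0$. Hence
$$\|\wedge^k(B_jXS_iB_i)\|\le\left(e^{-g_k(B_i)}+e^{-g_k(B_j)}\right)\|\wedge^kB_j\|\,\|\wedge^k(XS_i)\|\,\|\wedge^kB_i\| .$$
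Use this in the $k$th term of Eq. (9), and subadditivity everywhere else. The full product then has anisotropy at most
$$\sum_{l=1}^dU(B_l)-d^{-3}\min\{U(B_i),U(B_j)\}+dK_0\ell+\ln2 ,$$
which implies Eq. (11). ∎

*Proof of Theorem 2.* Equation (4) is the lower bound. For the upper bound, fix $f'\in(0,f)$ and a small $\varepsilon<f-f'$.

*Step 1: nearly isotropic schedules.* Consider $d^n$ blocks of length $H$, each followed by a slot. The total length is $T=d^n(H+\ell)$. In each block, couple for the first $f'H$ time units, so that the block has $U\le K_0H$.

If all slots are usable, apply Lemma 2 to groups of $d$ blocks, then to groups of $d$ such groups, and so on. After $n$ rounds, and including the last slot, we obtain
$$U\le d^n\left[(1-d^{-4})^nK_0H+(d+1)K_0\ell+1\right].$$
We choose the parameters in the following order.

1. Take $n$ so large that $(1-d^{-4})^nK_0<\varepsilon$.
2. Take $\ell$ so large that a slot is unusable with probability less than $\varepsilon d^{-n}$. This is possible because almost every orbit visits $O$.
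3. Take $H$ so large that both $\ell$ and $(d+1)K_0\ell+1$ are below $\varepsilon H$.

Call a point *good* if it has a schedule of length $T$ with $U<2\varepsilon T$ whose coupled fraction differs from $f'$ by less than $\varepsilon$. We have shown that the good points have measure greater than $1-\varepsilon$. Both conditions are open. We can therefore choose the schedule measurably, as the first suitable member of a countable dense family.

*Step 2: from schedules to a region.* We use Rokhlin's lemma for aperiodic flows [12]. It provides a measurable family of disjoint orbit segments of any prescribed length, whose union has measure greater than $1-\varepsilon$. On this union, $\mu$ is the product of a base measure and $dt$.

Take segments of length $mT$ with an integer $m>1/\varepsilon$. Cut them at the times $\theta,\theta+T,\dots,\theta+(m-1)T$. Averaged over $\theta\in[0,T)$, the pieces of length $T$ that do not start at a good point have total measure less than $\varepsilon$. For some $\theta$, the pieces that start at good points thus cover a measure greater than $1-3\varepsilon$.

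Let $A$ be the union of their on-intervals. Then $f'-4\varepsilon\le\mu(A)\le f'+\varepsilon<f$. By subadditivity and the ergodic theorem, $U(M_A(t,p))$ grows at most at the rate $(2+3K_0)\varepsilon$ for almost every $p$. Equation (10) gives
$$\lambda(\alpha,A)\le\frac{D-\alpha(f'-4\varepsilon)}{d}+(2+3K_0)\varepsilon .$$
Letting $\varepsilon\to0$ and then $f'\to f$ proves Eq. (8).

*Step 3: boxes.* For fixed $t$, Gronwall's inequality and the invariance of $\mu$ give
$$\int\|M_A(t,\cdot)-M_{A'}(t,\cdot)\|\,d\mu\le\text{const}\cdot\mu(A\triangle A').$$
The norms of these propagators are bounded away from zero. Each integral in Eq. (3) is therefore continuous in $A$, and their infimum $\lambda$ is upper semicontinuous. Admissible finite unions of boxes approximate $A$ in measure, so they yield the same infimum. ∎

**The exponent governs the nonlinear dynamics.** Equation (1) is discontinuous. The driven unit switches at slightly different times than Eq. (2) assumes, and it may slide along $\partial A$. We allow for sliding by letting $\chi_A$ take any value in $[0,1]$ on $\partial A$.

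**Proposition.** Let $A$ be admissible and $\lambda(\alpha,A)<\lambda'<0$. For almost every initial state $p$ of the driver, all solutions of Eq. (1) with $\mathbf x_2(0)$ sufficiently close to $p$ satisfy $|\mathbf x_1(t)-\mathbf x_2(t)|=O(e^{\lambda't})$.

*Proof.* The map $\varphi_T$ is ergodic for all but countably many $T$ [13]. Choose such a $T$, large enough that $\int\ln\|M_A(T,\cdot)\|\,d\mu<\lambda'T$.

The exact difference $\mathbf x_1-\mathbf x_2$ obeys a linear equation, in which $J$ is averaged over the segment joining the two states. While $|\mathbf x_1-\mathbf x_2|\le\rho$, its coefficients are bounded. They differ from those of Eq. (2) by $O(\rho)$, except when $\mathbf x_1$ is within $\rho$ of $\partial A$. Let $\tau_\rho(p)$ be the time for which this happens during $[0,T]$. Over this interval the difference is multiplied by at most
$$m_\rho(p)=\|M_A(T,p)\|+\text{const}\cdot\left[\rho+\tau_\rho(p)\right].$$
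Since $\mu(\partial A)=0$, we have $\tau_\rho\to0$ almost everywhere as $\rho\to0$. Hence $\int\ln m_\rho\,d\mu<\lambda'T$ for small $\rho$, and the ergodic theorem gives $\prod_{j<n}m_\rho(\varphi_{jT}p)=O(e^{\lambda'nT})$. Growth within each interval is bounded. A sufficiently small initial difference therefore never reaches $\rho$ and decays as claimed. ∎

**Rössler oscillators are reversing.** We now take [14]
$$\dot x=-y-z,\qquad\dot y=x+ay,\qquad\dot z=b+z(x-c),$$
with $a=b=0.2$ and $c=5.7$. We use one published, computer-assisted theorem, due to Walawska and Wilczak [15]. It states that the Poincaré map of the section $x=0$, $\dot x>0$ has a trapping rectangle, which lies within
$$x=0,\qquad-10.7\le y<0,\qquad0<z\le0.034. \tag{12}$$
The resulting compact attractor $\Lambda$ contains a hyperbolic set of positive entropy, so it carries nonperiodic ergodic measures. Every orbit of $\Lambda$ meets the set (12) at arbitrarily early and late times. Since $\dot z=b>0$ at $z=0$, we have $z>0$ on $\Lambda$.

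**Theorem 3.** There is an $\alpha_0<\infty$ such that every point of $\Lambda$ is reversing at every strength $\alpha\in[\alpha_0,\infty]$. Consequently, for every nonperiodic ergodic measure on $\Lambda$, the conclusion of Theorem 1 holds, and
$$\inf_{\mu(A)\le f}\lambda(\alpha,A)=\frac{a-c+\langle x\rangle-\alpha f}{3} \tag{13}$$
for all finite $\alpha\ge\alpha_0$ and all $f\in(0,1]$.

Averaging $\dot z/z$ shows that $D=a-c+\langle x\rangle=a-\langle b/z\rangle<0.2$. For orientation only, published numerical exponents for the natural measure give $D\approx-5.3$ [16].

Write the error as $(\xi,\eta,zw)$. In the coordinates $(\xi,\eta,w)$, the uncoupled error dynamics are
$$\dot\xi=-\eta-zw,\qquad\dot\eta=\xi+a\eta,\qquad\dot w=\xi-(b/z)\,w. \tag{14}$$
An on-interval of length $t$ at infinite strength acts as
$$\mathrm{diag}\big(0,\ e^{at},\ e^{-\int b/z\,dt}\big). \tag{15}$$
The growing entry $e^{at}$ is the reason why strong permanent coupling fails. Uncoupling can reverse this component, because the error rotates in the $x$-$y$ plane. This rotation also underlies the planar model of Ref. [8]. The next lemma controls it in the full system.

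**Lemma 3.** Let an orbit of $\Lambda$ meet the set (12) at $t=0$.

(a) The $\eta\eta$ entry of the uncoupled propagator from $t=-0.7$ to $t=1.2$ is below $-0.03$.

(b) For some $t_0\in(-2,0)$, the $(\eta,w)$ block of the uncoupled propagator from $t_0$ to $0$ has negative determinant.

*Proof.* Put $\omega=\sqrt{0.99}$, $s(t)=e^{t/10}\sin(\omega t)/\omega$ and $r=\dot s-as$. The system $\dot X=-Y-g$, $\dot Y=X+aY$ has the solution
$$\begin{aligned}X(t)&=X_0\,r(t)-Y_0\,s(t)-\int_0^tr(t-v)\,g(v)\,dv,\\ Y(t)&=X_0\,s(t)+Y_0\,\dot s(t)-\int_0^ts(t-v)\,g(v)\,dv.\end{aligned} \tag{16}$$
This applies to $(x,y)$ with $g=z$ and to $(\xi,\eta)$ with $g=zw$. We use four elementary facts:

- $r>0$ between its zeros $t_-\approx-1.68$ and $t_+\approx1.48$.
- $|s(t)|\le|t|$ for $t\le0$.
- On $[0,1.9]$, $|r|\le1$ and $0\le s(t)\le\min\{1.02\,t,\,1.22\}$. The linear bound follows from $\sin\theta\le\theta e^{-\theta^2/6}$ on $[0,\pi]$.
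- $\dot s(1.9)<-0.264$.

(a) We first bound $z$. Since $z>0$, Eqs. (12) and (16) give $x\ge10.7\,t$ on $[-0.7,0]$ and $x\le11\,t$ on $[0,1.2]$.

In backward time $v=-t\in[0,0.7]$, we thus have $dz/dv\le(5.7+10.7v)z-0.2$. Because $0.015\,(5.7+10.7v)<0.2$ there, comparison yields
$$z\le0.015+0.019\,e^{5.7v+5.35v^2}\le0.015+0.019\,e^{9.445v}.$$

For $t\in[0,0.5]$ we have $x<c$, so $z\le0.034+0.2\,t$. For $t\in[0.5,1.2]$,
$$z\le e^{5.5t^2-5.7t}\Big(0.034+0.2\int_{-\infty}^\infty e^{5.7v-5.5v^2}dv\Big)\le0.7\,e^{5.5t^2-5.7t}\le2.07\,e^{-3.65(1.2-t)} .$$
The last step replaces the convex exponent by its chord. The final expression also exceeds $0.2\,t$ for all $t\ge0$, because $e^\theta\ge e\theta$.

In terms of $u=t+0.7\in[0,1.9]$, these bounds combine to
$$z\le Z_1(u)+Z_2(u),\qquad Z_1=14.2\,e^{-9.4u},\qquad Z_2=0.034+2.07\,e^{-3.65(1.9-u)}. \tag{17}$$
Extending the integral of the exponential term to $-\infty$, we find
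$$I:=\int_0^{1.9}(1.9-v)\,v^2Z_2\,dv\le\frac{0.034\cdot1.9^4}{12}+2.07\Big(\frac{3.61}{3.65^2}-\frac{7.6}{3.65^3}+\frac6{3.65^4}\Big)<0.345 .$$

Now start Eq. (14) from $(0,1,0)$ at $u=0$. Since $b/z>0$, we have $|w(u)|\le\int_0^u|\xi|\,dv$. With Eq. (16) this gives
$$|w(u)|\le0.51\,u^2+\int_0^u(u-v)\,z\,|w|\,dv .$$
Let $q=\sup_{0<u\le1.9}|w(u)|/u^2$, which is finite, and divide the inequality by $u^2$. For the term with $Z_1$, use $(u-v)/u^2\le1/(4v)$. For the term with $Z_2$, note that $u^{-2}\int_0^u(u-v)v^2Z_2\,dv$ increases with $u$, because $Z_2$ increases. We obtain
$$q\le0.51+q\Big(\frac{14.2}{4\cdot9.4^2}+\frac{I}{1.9^2}\Big)\le0.51+0.136\,q ,$$
so $q<0.591$. At $u=1.9$, Eq. (16) then gives
$$\eta\le\dot s(1.9)+q\Big(1.22\cdot\frac{2\cdot14.2}{9.4^3}+1.02\,I\Big)<-0.264+0.233<-0.03 .$$

(b) Follow the solution with value $(1,0,0)$ at $t=0$ backward in time. Suppose $\xi\ge0$ on $[t_-,0]$. Then $w<0$ on $[t_-,0)$ by Eq. (14), and Eq. (16) gives
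$$\xi(t_-)=\int_{t_-}^0r(t_--v)\,z\,w\,dv<0 ,$$
a contradiction. Thus $\xi(t_0)<0$ for some $t_0\in[t_-,0)$. If $N$ is the propagator from $t_0$ to $0$, then $\xi(t_0)=(N^{-1})_{11}$. By Cramer's rule, this is the determinant of the $(\eta,w)$ block divided by $\det N>0$. ∎

We also need to know that no error can avoid these two reversals. The adjoint of Eq. (14) is
$$\dot\kappa_1=-\kappa_2-\kappa_3,\qquad\dot\kappa_2=\kappa_1-a\kappa_2,\qquad\dot\kappa_3=z\kappa_1+(b/z)\,\kappa_3. \tag{18}$$

**Lemma 4.** For nonzero solutions of Eqs. (14) and (18), none of $\xi,\eta,\kappa_1,\kappa_2$ vanishes on a time interval.

*Proof.* If $\eta\equiv0$, then $\xi\equiv0$ and then $w\equiv0$. Likewise, $\kappa_2\equiv0$ forces $\kappa_1\equiv0$ and then $\kappa_3\equiv0$.

If $\kappa_1\equiv0$, then $\kappa_2=-\kappa_3$. Differentiating gives $(a+b/z)\kappa_3=0$, so the solution is zero.

If $\xi\equiv0$ for a nonzero solution, then $\eta=-zw\ne0$. The left side grows at the rate $a$ and the right side at the rate $x-c$, so $x\equiv a+c$. Hence $y+z\equiv0$. But then $\dot y+\dot z=a+b+c\ne0$, a contradiction. ∎

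*Proof of Theorem 3.* Fix $p\in\Lambda$ and a large time $H$. Choose a time $t_*\ge H+3$ at which the orbit meets the set (12), and put $T_0=t_*+H+3$. We use schedules that are uncoupled for a time $\theta\in[0,1]$ at the start and for a time $\theta'\in[0,1]$ at the end. In between they are coupled, except possibly in one of the two windows of Lemma 3, placed at $t_*$. Their propagators have the form
$$M_\infty=\Phi'\,G'\,N\,G\,\Phi .$$
Here $\Phi,\Phi'$ belong to the uncoupled ends, $G,G'$ have the form (15) and last at least a time $H$, and $N$ belongs to the window. It suffices to show that coupling and uncoupling in the window give opposite signs of the determinant in Eq. (5).

*Case $k=1$.* We may take $V,W$ to be unit vectors. By Lemma 4 and compactness, we can choose $\theta,\theta'$ so that the $\eta$ components of $\Phi V$ and $\Phi'^{\mathsf T}W$ have modulus at least $c_0>0$, where $c_0$ is independent of $V$, $W$ and $H$. Equation (15) gives
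$$W^{\mathsf T}M_\infty V=G'_{\eta\eta}G_{\eta\eta}\left[(\Phi'^{\mathsf T}W)_\eta\,N_{\eta\eta}\,(\Phi V)_\eta+O(e^{-aH})\right],$$
with a uniform error term. In the window of Lemma 3(a), $N_{\eta\eta}>1$ with coupling and $N_{\eta\eta}<-0.03$ without it. For one sufficiently large $H$, the two signs are therefore opposite for all $V,W$.

*Case $k=2$.* By Eq. (15), $W^{\mathsf T}M_\infty V$ is a product of five $2\times2$ matrices. These are the $(\eta,w)$ columns of $W^{\mathsf T}\Phi'$, the $(\eta,w)$ blocks of $G'$, $N$ and $G$, and the $(\eta,w)$ rows of $\Phi V$.

The last factor is singular exactly when the adjoint solution that initially annihilates the columns of $V$ has $\kappa_1(\theta)=0$. The first factor is singular exactly when the uncoupled solution that ends in $\ker W^{\mathsf T}$ has $\xi(T_0-\theta')=0$. By Lemma 4, suitable $\theta,\theta'$ avoid both cases. The blocks of $G$ and $G'$ have positive determinant. In the window of Lemma 3(b), the block of $N$ has positive determinant with coupling and negative determinant without it.

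Thus every point of $\Lambda$ is reversing at strength $\infty$. Lemma 1(b) and a finite cover of $\Lambda$ give a common threshold $\alpha_0$. The remaining claims follow from Theorems 1 and 2, since $\operatorname{tr}J=a+x-c$. ∎

**Conclusion.** We have shown that transient uncoupling removes the bound on the synchronization rate as well as the bound on the coupling strength. For reversing systems, one fixed region gives a rate that diverges with $\alpha$. Regions adapted to $\alpha$ come arbitrarily close to the limit set by volume contraction. The optimal rate with one coupled variable then grows as $\alpha f/d$, compared with $\alpha f$ when all $d$ variables are coupled. Unlike dynamic coupling [17], the scheme leaves the coupling matrix unchanged.

Several questions remain open. Our proofs establish that suitable regions exist. They do not treat the particular strip used in Ref. [2], and they give no numerical value for $\alpha_0$ or $\nu$. The regions depend on the invariant measure, and nearly optimal ones may be intricate. The statements hold for almost every driving orbit, so they do not exclude bursts near exceptional orbits in the presence of noise. For lasers and circuits, the next question is how closely simple, noise-tolerant regions can approach the benchmark of Eq. (8).
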